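\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QDet}{QDet}
\newcommand{\scrR}{\EuScript{R}}
\newcommand{\scrB}{\EuScript{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[The Artin Component via Standard Monomials]{The Artin Component and Simultaneous Resolution via Standard Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makonzi proved that the quiver of a reconstruction algebra of Type $A$ determines both the Artin component of the corresponding cyclic quotient singularity and its simultaneous resolution. This paper gives short, elementary proofs of the two theorems. The equations of the Artin component are found by sorting a monomial and then reading it back from the exponents of the arrows, with no lattice computation, saturation or $S$-polynomials. Smoothness of the resolved family comes from a triangular change of variables, and flatness of the singular family from an explicit basis.
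\end{abstract}

\maketitle

\section{Introduction}

The deformations of a quotient surface singularity can often be built from representations of a quiver. For cyclic quotients, Makonzi \cite{M} showed that the quiver of the reconstruction algebra produces the Artin component, together with its simultaneous resolution. This paper reproves his two main theorems, for all groups $\frac1r(1,a)$, working directly with monomials in the arrows.

\subsection{Motivation and Background}
For a finite subgroup of $\mathrm{SL}(2,\bC)$, the McKay quiver yields the deformations of the quotient singularity and their simultaneous resolution, by work of Kronheimer \cite{Kr}, Cassens--Slodowy \cite{CS} and Crawley-Boevey--Holland \cite{CBH}. For subgroups of $\mathrm{GL}(2,\bC)$ the versal base may be reducible, and Artin \cite{A} singled out the component which resolves simultaneously after a finite base change. In the cyclic case, Riemenschneider \cite{R1,R2} described the resulting family by quasideterminantal equations; see also \cite[\S1]{St}. As in \cite{M}, the name \emph{Artin component} refers below to the variety defined by these equations.

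\medskip
Makonzi obtains this variety as the quotient of the representation space of the quiver of Wemyss' reconstruction algebra \cite{W}. His results are surveyed in \cite[\S11]{IST}. The main difficulty is to show that the quasiminors generate \emph{all} relations between the cycles of the quiver. In \cite[\S4]{M} this is done by finding a lattice of relations through Smith normal form, saturating the associated ideal, and checking Buchberger's criterion case by case. Another possible route is Jo\'o's general theorem \cite[\S5]{J}, proved by induction on multisets of arrows, that the relations between the cycles of any quiver are generated by binomials in which one term is a product of two cycles. We use neither.

\subsection{Main Results}
Let $Q$ be the quiver of the reconstruction algebra of $\frac1r(1,a)$, with vertices $0,\dots,n$, and let $\delta=(1,\dots,1)$. The torus $G=(\bC^*)^{n+1}$ acts on $\scrR=\bC[\Rep(\bC Q,\delta)]$. The polynomial ring $\bC[\sfz]$ and its ideal of quasiminors $\QDet(\sfz)$ are defined in \S\ref{sec:qdet}. The first result is \cite[Theorem 1.1]{M}.

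\begin{theorem}[\ref{thm:artin}]\label{intro1}
For every group $\frac1r(1,a)$, sending each variable to its cycle induces an isomorphism $\bC[\sfz]/\QDet(\sfz)\cong\scrR^G$.
\end{theorem}

The proof rests on one observation. The quasiminors allow the variables in a monomial to be sorted, and a sorted monomial can be recovered from the exponent of one arrow leaving vertex $0$, the exponents of the arrows entering it, and a division.

\medskip
Now put $X=\Spec\scrR^G$ and $Y=\Rep(\bC Q,\delta)\git_\vartheta G$, where $\vartheta=(-n,1,\dots,1)$. Differences of cycles define a map $\pi$ from $X$ to an affine space $\Delta$, recalled in \S\ref{sec:deformed}. The second result is \cite[Theorem 1.2]{M}, in a more precise form.

\begin{theorem}[\ref{thm:simul}]\label{intro2}
For every group $\frac1r(1,a)$, in the diagram
\[
\begin{tikzpicture}
\node (Y) at (0,0) {$Y$};
\node (X) at (2.5,0) {$X$};
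\node (D) at (2.5,-1.4) {$\Delta$};
\draw[->] (Y)--(X);
\draw[->] (Y)--node[below left]{$\phi$}(D);
\draw[->] (X)--node[right]{$\pi$}(D);
\end{tikzpicture}
\]
$\phi$ is smooth and $\pi$ is flat. Indeed $Y$ is covered by $n+1$ copies of $\Delta\times\mathbb{A}^2$, and $\scrR^G$ is a free $\bC[\Delta]$-module. Over each point of $\Delta$, the map $Y\to X$ restricts to a resolution of singularities.
\end{theorem}

In \cite[\S5.3]{M}, flatness of both maps is deduced from the dimension of their fibres. That criterion needs a Cohen--Macaulay source, which for $X$ is supplied by Hochster's theorem \cite{H}. The proof below avoids both results. Its only outside input is King's description of $Y$, stated in \S\ref{sec:moduli}. The case $a=1$ needs no separate treatment in either theorem.

\medskip
Several ingredients are borrowed. That cycles generate the invariants is a special case of a theorem of Le Bruyn--Procesi \cite{LP}, and the generators are those of \cite[\S3]{M}. Sorting is the classical straightening argument for $2\times2$ minors; compare \cite[Chapter 14]{S}. The open cover of $Y$ comes from \cite[\S4]{W}, and Proposition~\ref{prop:charts} is the elimination of \cite[\S5.2]{M}, carried out once over $\Delta$ instead of fibre by fibre. The basis in Proposition~\ref{prop:free} lifts the familiar monomial basis of a toric surface. Lifting such a basis is a standard way to prove flatness, used recently in \cite[\S2]{F} by means of Buchberger's criterion. The contribution here is the simplification of the proofs, chiefly those of Theorem~\ref{thm:artin} and Proposition~\ref{prop:free}.

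\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:rep} lists the cycles of $Q$. Theorem~\ref{intro1} is proved in Section~\ref{sec:artin}, and Theorem~\ref{intro2} in Section~\ref{sec:simul}.

\subsection*{Conventions}
The ground field is $\bC$, paths are read from left to right, and fibres are scheme-theoretic. References to \cite{M} follow the arXiv version.

\section{Preliminaries}\label{sec:prelim}

This section sets up the quiver and the quasiminors, in notation adapted to the proofs.

\subsection{The Reconstruction Algebra of Type \texorpdfstring{$A$}{A}}
Fix coprime integers $r>a\geq1$, and let $\frac1r(1,a)$ be the group generated by $\mathrm{diag}(\varepsilon,\varepsilon^a)$, where $\varepsilon$ is a primitive $r$th root of unity. Write $\frac ra=[\alpha_1,\dots,\alpha_n]$, with all $\alpha_v\geq2$, for the Hirzebruch--Jung continued fraction. The quiver $Q$ has vertices $0,\dots,n$, read modulo $n+1$, and arrows
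\[
a_v\colon v\to v+1,\qquad c_v\colon v+1\to v\qquad(0\leq v\leq n),
\]
together with $\alpha_v-2$ further arrows $v\to0$ for each $1\leq v\leq n$.

Exactly two arrows leave $0$, namely $a_0$ and $c_n$. List those entering $0$ as
\[
k_0=c_0,\quad k_1,\ \dots,\ k_{m-1},\quad k_m=a_n,
\]
so that their tails satisfy $1=l_0\leq l_1\leq\dots\leq l_m=n$. For $1\leq v\leq n$, the only paths from $0$ to $v$ that repeat no vertex are
\[
A_v=a_0a_1\cdots a_{v-1}\qquad\text{and}\qquad C_v=c_nc_{n-1}\cdots c_v.
\]
We also set $A_0=C_{n+1}=1$. For $1\leq i\leq m$ put $\beta_i=l_i-l_{i-1}+2$. By Riemenschneider duality $\frac r{r-a}=[\beta_1,\dots,\beta_m]$ (see \cite[2.11]{W}), although the proofs of the two theorems do not depend on this.

\subsection{Quasideterminantal Form}\label{sec:qdet}
Let $\bC[\sfz]$ be the polynomial ring in the variables $x_0,\dots,x_m$, $y_0,\dots,y_m$ and $w_1,\dots,w_{n-1}$, and set $W_i=\prod_{l_{i-1}\leq v<l_i}w_v$. The ideal $\QDet(\sfz)$ is generated by the quasiminors of
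\[
\begin{pmatrix}
x_0&&x_1&&\cdots&&x_m\\
&W_1&&W_2&\cdots&W_m&\\
y_0&&y_1&&\cdots&&y_m
\end{pmatrix},
\]
that is, it imposes the relations
\begin{equation}\label{eq:qdet}
x_iy_j=y_i\,W_{i+1}\cdots W_j\,x_j\qquad(0\leq i<j\leq m).
\end{equation}
The variables other than $x_0$ and $y_m$ fall into $m$ \emph{blocks}
\begin{equation}\label{eq:block}
Z_i=(y_{i-1},\,w_{l_{i-1}},\dots,w_{l_i-1},\,x_i)\qquad(1\leq i\leq m),
\end{equation}
where $Z_i$ has $\beta_i$ entries. In the notation of \cite{M}, $x_0=z_{0,0}$, $y_m=z_{m+1,0}$ and $Z_i=(z_{i,\beta_i-1},\dots,z_{i,1},z_{i,0})$.

\begin{example}\label{ex:7}
For $\frac17(1,3)$ we have $\frac73=[3,2,2]$ and $(l_0,l_1,l_2)=(1,1,3)$. The blocks are $(y_0,x_1)$ and $(y_1,w_1,w_2,x_2)$, and the relations are
\[
x_0y_1=y_0x_1,\qquad x_0y_2=y_0w_1w_2x_2,\qquad x_1y_2=y_1w_1w_2x_2.
\]
\end{example}

\section{The Representation Variety}\label{sec:rep}

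This section finds generators of $\scrR^G$, and checks that they satisfy \eqref{eq:qdet}.

The ring $\scrR$ is the polynomial ring on the arrows of $Q$, and $\mu\in G$ multiplies an arrow $v\to v'$ by $\mu_v^{-1}\mu_{v'}$. Every cycle is therefore invariant, and we may define
\[
\varphi\colon\bC[\sfz]\to\scrR^G,\qquad x_i\mapsto C_{l_i}k_i,\quad y_i\mapsto A_{l_i}k_i,\quad w_v\mapsto a_vc_v.
\]

\begin{prop}\label{prop:gen}
The map $\varphi$ is surjective, and it vanishes on $\QDet(\sfz)$.
\end{prop}

\begin{proof}
The ring $\scrR^G$ is spanned by the invariant monomials. These are the monomials in which, counted with multiplicity, as many arrows enter each vertex as leave it. Given a nonconstant one, follow its arrows until a vertex repeats. This finds a simple cycle dividing it, and the quotient is again invariant. So the simple cycles generate $\scrR^G$.

Removing vertex $0$ leaves a doubled chain, whose simple cycles are the $\varphi(w_v)$. A simple cycle through $0$ leaves by $a_0$ or $c_n$, runs along the chain without turning back, and returns by some $k_i$. It is thus $\varphi(y_i)$ or $\varphi(x_i)$, proving surjectivity.

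Finally, for $i<j$ we have $C_{l_i}A_{l_j}=A_{l_i}\bigl(\prod_{l_i\leq v<l_j}a_vc_v\bigr)C_{l_j}$ in $\scrR$. Multiplying by $k_ik_j$ gives \eqref{eq:qdet}.
\end{proof}

\section{The Artin Component}\label{sec:artin}

This section shows that there are no further relations.

\begin{definition}
A monomial in $\bC[\sfz]$ is \emph{standard} if it is not divisible by any $x_iy_j$ with $i<j$. Equivalently, it has the form
\begin{equation}\label{eq:standard}
y_{i_1}\cdots y_{i_p}\,x_{i_{p+1}}\cdots x_{i_q}\,w\qquad\text{with}\quad i_1\leq\dots\leq i_q,
\end{equation}
where $0\leq p\leq q$ and $w$ is a monomial in the $w_v$.
\end{definition}

\begin{theorem}\label{thm:artin}
For every group $\frac1r(1,a)$, the map $\varphi$ induces an isomorphism $\bC[\sfz]/\QDet(\sfz)\cong\scrR^G$.
\end{theorem}

\begin{proof}
If a monomial is divisible by $x_iy_j$ with $i<j$, replace this factor by the right hand side of \eqref{eq:qdet}. This lowers the sum of the indices of the $y$-factors, so the process stops. Hence the standard monomials span $\bC[\sfz]/\QDet(\sfz)$.

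We claim that a standard monomial \eqref{eq:standard} is determined by its image under $\varphi$. The arrow $k_i$ occurs once in each of $\varphi(x_i)$ and $\varphi(y_i)$, and in the image of no other variable. So the exponents of $k_0,\dots,k_m$ determine the sequence $i_1\leq\dots\leq i_q$. The arrow $a_0$ occurs once in each $\varphi(y_i)$, and in the image of no other variable, so its exponent is $p$. Now all the $x$- and $y$-factors are known. Dividing by their images leaves $\varphi(w)$, in which the exponent of $a_v$ is the exponent of $w_v$ in $w$. This proves the claim.

Thus $\varphi$ takes a spanning set of $\bC[\sfz]/\QDet(\sfz)$ to pairwise distinct monomials of $\scrR$, and so the induced map is injective. It is surjective by Proposition~\ref{prop:gen}.
\end{proof}

From now on we write $x_i,y_i,w_v$ also for their images in $\scrR^G$.

\section{Simultaneous Resolution}\label{sec:simul}

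This section recalls the family $\pi$, trivialises $\phi$ on each chart of $Y$, and then uses one chart to find a basis of $\scrR^G$ over $\bC[\Delta]$.

\subsection{The Deformed Reconstruction Algebra}\label{sec:deformed}
Following \cite[\S5]{M}, let
\[
\Delta=\Bigl\{\lambda=(\lambda_{i,j})_{1\leq i\leq m,\ 0\leq j<\beta_i}\ \Bigm|\ \textstyle\sum_j\lambda_{i,j}=0\text{ for all }i\Bigr\},
\]
and define $\pi\colon X=\Spec\scrR^G\to\Delta$ by
\begin{equation}\label{eq:pi}
\lambda_{i,\beta_i-1-j}=z_{i,j}-z_{i,j+1}\qquad(0\leq j<\beta_i),
\end{equation}
with $z_{i,\beta_i}$ read as $z_{i,0}$. The ring $P=\bC[\Delta]$ is the polynomial ring on the $\lambda_{i,j}$ with $j\geq1$. Under $\pi$, \emph{these coordinates are the differences of neighbouring entries in the blocks} \eqref{eq:block}.

\begin{remark}
For fixed $\lambda$, read \eqref{eq:pi} as a relation between cycles based at vertex $l_i-j$ when $j<\beta_i-1$, and at vertex $0$ when $j=\beta_i-1$. The quotient of $\bC Q$ by these relations is the deformed reconstruction algebra $A_{r,a,\lambda}$ of \cite{M}. Taking semi-invariants of a torus is exact, so the fibres of $X$ and $Y$ over $\lambda$ are $\Rep(A_{r,a,\lambda},\delta)\git G$ and $\Rep(A_{r,a,\lambda},\delta)\git_\vartheta G$ respectively.
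\end{remark}

\subsection{Moduli of Representations}\label{sec:moduli}
For $\vartheta=(-n,1,\dots,1)$, the scheme $Y=\Proj\bigoplus_{d\geq0}\scrR^{G,\vartheta^d}$ is projective over $X$. Write $\phi\colon Y\to\Delta$ for the composition with $\pi$. A representation of dimension $\delta$ is stable (respectively, semistable) if $\vartheta$ is positive (respectively, nonnegative) on all its nonzero proper subrepresentations. King \cite{K} shows that when these two notions agree, $Y$ is the geometric quotient by $G$ of the open set of stable representations.

Here both notions say that every vertex can be reached from $0$ along nonzero arrows, that is, $A_v\neq0$ or $C_v\neq0$ for each $1\leq v\leq n$. Taking $t$ maximal with $A_t\neq0$ shows that $Y$ is covered by the open sets
\[
U_t=\{A_tC_{t+1}\neq0\}\qquad(0\leq t\leq n).
\]
The arrows $a_0,\dots,a_{t-1},c_{t+1},\dots,c_n$ form a spanning tree of $Q$, so $G$ modulo scalars acts simply transitively on their nonzero values. Setting them equal to $1$ identifies $U_t$ with the affine space whose coordinates are the remaining arrows.

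\begin{prop}\label{prop:charts}
For each $0\leq t\leq n$, the map $(\phi,c_t,a_t)\colon U_t\to\Delta\times\mathbb{A}^2$ is an isomorphism.
\end{prop}

\begin{proof}
Write the blocks in one row, separated by bars:
\[
y_0,w_{l_0},\dots,w_{l_1-1},x_1\ \big|\ y_1,w_{l_1},\dots,w_{l_2-1},x_2\ \big|\ \cdots\ \big|\ y_{m-1},w_{l_{m-1}},\dots,w_{l_m-1},x_m.
\]
Each comma corresponds to one coordinate of $\Delta$, namely the difference of the entries on its two sides. The cycle $a_tc_t$ is an entry of the row: it is $y_0$ if $t=0$, it is $x_m$ if $t=n$, and otherwise it is $w_t$. On $U_t$, the other entries are
\[
\begin{array}{llll}
\text{to its right:}& w_v=a_v,& x_i=k_i,& y_i=a_t\cdots a_{l_i-1}k_i,\\[2pt]
\text{to its left:}& w_v=c_v,& y_i=k_i,& x_i=c_t\cdots c_{l_i}k_i,
\end{array}
\]
where $v,l_i>t$ on the right, and $v<t$, $l_i\leq t$ on the left.

Walk from $a_tc_t$ to the right end of the row, and then from $a_tc_t$ to the left end. Crossing a comma, we land on a coordinate of $U_t$ not met before, and every coordinate other than $a_t,c_t$ is met in this way. Crossing a bar, we land on a monomial in $a_t,c_t$ and the coordinates already met. So, in the order of the walk, the coordinates of $\Delta$ have the form
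\[
\pm\bigl(\text{new coordinate}\ -\ \text{monomial in $a_t$, $c_t$ and earlier coordinates}\bigr).
\]
This change of variables is triangular, and hence invertible.
\end{proof}

\begin{example}
In Example~\ref{ex:7} with $t=1$, the row is $k_0,\,c_1k_1\mid k_1,\,a_1c_1,\,a_2,\,k_2$. The equations
\[
\lambda_{2,2}=a_2-a_1c_1,\quad\lambda_{2,3}=k_2-a_2,\quad\lambda_{2,1}=a_1c_1-k_1,\quad\lambda_{1,1}=c_1k_1-k_0
\]
determine $a_2,k_2,k_1,k_0$ in turn.
\end{example}

\subsection{Simultaneous Resolution}
Regard $\scrR^G$ as a $P$-algebra via $\pi$. Put $u_i=x_i$ for $0\leq i\leq m$, and $u_{m+1}=y_m$. Every entry of $Z_i$ lies in $u_i+P$, and so $y_i\in u_{i+1}+P$ for all $0\leq i\leq m$. Let $\scrB$ be the set of monomials in two adjacent $u$'s,
\[
\scrB=\{u_i^pu_{i+1}^q\mid 0\leq i\leq m,\ p,q\geq0\},
\]
where $1$ and each pure power are counted once. Write $X_\lambda$ and $Y_\lambda$ for the fibres over $\lambda\in\Delta$.

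\begin{prop}\label{prop:free}
The set $\scrB$ is a $P$-basis of $\scrR^G$. For every $\lambda\in\Delta$, the pullback $\bC[X_\lambda]\to\bC[U_0\cap Y_\lambda]=\bC[c_0,a_0]$ is injective.
\end{prop}

\begin{proof}
\emph{Spanning.} Let $S_{i,j}$ be the $P$-subalgebra generated by $u_i,\dots,u_j$, so that $S_{0,m+1}=\scrR^G$ by Proposition~\ref{prop:gen}. For $0\leq i<j\leq m$, the algebra $T=S_{i+1,j}$ contains all entries of $Z_{i+1},\dots,Z_j$. By \eqref{eq:qdet} it therefore contains $x_iy_j$, and so
\[
S_{i,j+1}=T[x_i,y_j]=T[x_i]+T[y_j]=S_{i,j}+S_{i+1,j+1}.
\]
Repeating this gives $\scrR^G=\sum_{i=0}^mS_{i,i+1}$, which is the span of $\scrB$.

\smallskip
\emph{Independence.} Pull back to $\bC[U_0]$, which is the polynomial ring $P[c_0,a_0]$ by Proposition~\ref{prop:charts}. Order the monomials in $c_0,a_0$ lexicographically, and say that a polynomial has \emph{type} $(p,q)$ if its leading term is $c_0^pa_0^q$, with coefficient $1$. Adding an element of $P$ does not change a nonzero type.

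Here $u_0=c_0$ has type $e_0=(1,0)$, and $u_1\in a_0c_0+P$ has type $e_1=(1,1)$. Suppose, for some $1\leq i\leq m$, that $u_{i-1}$ and $u_i$ have types $e_{i-1}$ and $e_i$ with $\det(e_{i-1},e_i)=1$. The right hand side of the relation
\[
u_{i-1}\,y_i=y_{i-1}W_ix_i
\]
is the product of the $\beta_i$ entries of $Z_i$, each of type $e_i$. So $y_i$ has type $e_{i+1}=\beta_ie_i-e_{i-1}$, and $\det(e_i,e_{i+1})=1$. In particular $e_{i+1}\neq0$, so $u_{i+1}$ has this type too.

By induction, $e_0,\dots,e_{m+1}$ lie in the first quadrant and turn strictly anticlockwise. Hence distinct members of $\scrB$ have distinct types $pe_i+qe_{i+1}$, and are linearly independent over $P$. Since their leading coefficients are $1$, they remain independent in $\bC[c_0,a_0]$ after evaluation at any $\lambda$. As they span $\bC[X_\lambda]$, the second statement follows.
\end{proof}

\begin{theorem}\label{thm:simul}
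For every group $\frac1r(1,a)$, the morphism $\phi$ is smooth and $\pi$ is flat. For every $\lambda\in\Delta$, the fibre $X_\lambda$ is an integral surface and $Y_\lambda\to X_\lambda$ is a resolution of singularities.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:charts}, $\phi$ is locally the projection $\Delta\times\mathbb{A}^2\to\Delta$, so it is smooth. By Proposition~\ref{prop:free}, $\scrR^G$ is free over $P$, so $\pi$ is flat.

The fibre $Y_\lambda$ is covered by the planes $U_t\cap Y_\lambda$. For $t<n$, the plane $U_t\cap Y_\lambda$ meets the next one in the nonempty set $a_t\neq0$, so $Y_\lambda$ is a smooth irreducible surface. By Proposition~\ref{prop:free}, $\bC[X_\lambda]$ is a subring of $\bC[c_0,a_0]$, and it contains $x_0=c_0$ and $y_0=a_0c_0$. Thus $X_\lambda$ is integral, and the projective morphism $Y_\lambda\to X_\lambda$ is birational.
\end{proof}

\begin{remark}
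The same embedding identifies the central fibre. At $\lambda=0$ all entries of $Z_i$ equal $u_i$, so $u_{i-1}u_{i+1}=u_i^{\beta_i}$. Substituting $c_0=\xi^r$ and $a_0=\xi^{-a}\eta$ gives $u_0=\xi^r$ and $u_1=\xi^{r-a}\eta$. The monomials defined by this recursion are Riemenschneider's generators \cite{R1} of the invariants of $\frac1r(1,a)$ in $\bC[\xi,\eta]$. Hence $X_0\cong\bC^2/\frac1r(1,a)$.
\end{remark}

\end{document}
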